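\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\qb}[2]{{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]_q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Lie}{Lie}

\title[Elementary divisors in finite buildings]{The growth of the $p$-elementary divisors of incidence matrices of finite buildings and of the $q$-Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
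\keywords{$p$-rank, elementary divisors, Smith group, critical group, building, Kazhdan--Lusztig basis}
\subjclass[2020]{05C50, 20C08, 20C33, 51E24}

\begin{document}

\begin{abstract}
We determine the order of magnitude of the $p$-rank, and of the number of $p$-elementary divisors below any given bound, for every invariant matrix on the flags of a finite building of Lie type in characteristic $p$. The exponents are given by Lusztig's $a$-function. We apply this to the inclusion matrices of subspaces of all dimensions and to the Smith groups and critical groups of all $q$-Kneser graphs.
\end{abstract}
\maketitle

\section{Introduction}
An integer matrix presents an abelian group, its \emph{Smith group}, whose cyclic factors are given by the elementary divisors of the matrix. For the Laplacian matrix of a graph, the torsion part of this group is the \emph{critical group}. When the matrix comes from a geometry over a field of order $q=p^t$, the prime $p$ is the least understood. Even the $p$-rank is known only for special families.

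Hamada \cite{Ha} found the $p$-rank of the inclusion matrix of points in subspaces of a projective space, and Chandler, Sin and Xiang \cite{CSX} found its elementary divisors. From these, Brouwer, Ducey and Sin \cite{BDS} and then Ducey and Sin \cite{DS} obtained the $p$-elementary divisors of the skew lines graph. Sin computed the $p$-rank for nontrivial intersection of subspaces \cite{S1}, and identified the $p$-ranks of oppositeness matrices with dimensions of simple modules \cite{S2}. For inclusion of $r$-spaces in $s$-spaces of $\FF_q^n$, the rank in characteristic other than $p$ was settled in \cite{FY}, but no general formula for the $p$-rank is known when $1<r<s<n-1$. A survey is given in \cite{S3}.

In this paper we find orders of magnitude for all such matrices at once. An invariant matrix on the flags of a building of Lie type is an element $h$ of a Hecke algebra, and so has an expansion $h=\sum h_wK_w$ in the Kazhdan--Lusztig basis. Let $e_i(h)$ be the multiplicity of $p^i$ as an elementary divisor. We prove that
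\[
c^tq^{d}\le e_0(h)+\cdots+e_i(h)\le Cq^{d},\qquad d=\max\{N-a(w): p^{i+1}\nmid h_w\}.
\]
Here $N$ is the number of positive roots, $a$ is Lusztig's function, and $c,C>0$ depend only on the type of the building. Over prime fields the two bounds differ by a constant factor. One consequence is that, for incidence between any two types of flags, the $p$-rank is at least $c^t$ times the rational rank. For the $q$-Kneser graphs over prime fields, on subspaces of any dimension, we determine each individual multiplicity $e_i$ in the Smith group and in the critical group up to a bounded factor.

We do not obtain exact multiplicities, and the lower bounds have content only when $p$ is large in terms of the type. The factor $c^t$ cannot be replaced by a constant, since the plane $\mathrm{PG}(2,q)$ has $p$-rank $\binom{p+1}{2}^t+1$.

For the lower bound we map the row space of $h$ modulo $p$ into a module for an algebraic group. Lang's theorem lets us replace a finite unipotent group by an algebraic one at small cost, and a leading term of a row then turns out to be a highest weight vector for the Lie algebra. The comparison of finite and algebraic groups through the Lang map is familiar from work such as \cite{BNP}. The principle that Gelfand--Kirillov dimension governs the growth of dimensions in characteristic $p$ is developed by Bezrukavnikov and Losev \cite{BL}; we prove the elementary case that we need. Cells also enter the description in \cite{BFKM} of the Brauer characters of unipotent representations, but Brauer characters alone do not give the ranks of homomorphisms.

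Notation and quoted results are in \S\ref{params}, and \S\ref{general} contains lemmas on modules. The main theorem is proved in \S\ref{main}. In \S\ref{subspaces} we construct some projective lattices in type $A$, which are applied to the inclusion matrices in \S\ref{inclusion} and to the Kneser graphs in \S\ref{kneser}.

\section{Parameters of the buildings}\label{params}
Let $\FF$ be an algebraic closure of $\FF_p$, and let $\bG$ be a simply connected semisimple group over $\FF$ with standard Frobenius map $\mathrm{Fr}$. Let $\theta$ be the automorphism of $\bG$ given by a symmetry of the Dynkin diagram, possibly trivial, that preserves root lengths. Let $G$ be the group of fixed points of $\theta\,\mathrm{Fr}^t$, and put $q=p^t$. Thus twisted groups are allowed, except those of Suzuki and Ree. By Tits's classification, the buildings of these groups include all finite thick irreducible buildings of rank at least $3$.

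The letters $c$ and $C$ denote constants with $0<c\le1\le C$ that depend only on the diagram and its symmetry, and that may change from line to line. The phrase ``$p$ is large'' refers to a bound depending on the same data.

Let $\bB$ be the standard Borel subgroup, $\bU$ its unipotent radical and $\bU^-$ the opposite group, with Lie algebras $\mathfrak n$ and $\mathfrak n^-$. Let $X$ be the weight lattice, $N$ the number of positive roots and $\rho$ half their sum. The \emph{height} $\hgt$ is the linear function on $X$ equal to $1$ on simple roots. Let $\bW$ be the Weyl group of $\bG$, with length function $\ell$. Then $W=\bW^\theta$ is the Weyl group of $G$, with Coxeter generators $S$. For $w\in W$ put $\bU_w=\bU\cap w\bU^-w^{-1}$. The roots of $\bU_w$ have sum $\rho-w\rho$. In the Bruhat order,
\begin{equation}\label{bruhat}
y<w\quad\text{implies}\quad \hgt(y\rho)>\hgt(w\rho).
\end{equation}

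We shall regard $G$ as a group over the prime field. Put $\bH=\bG^t$ and
\[
\phi(g_0,\ldots,g_{t-1})=(\theta\,\mathrm{Fr}(g_{t-1}),\mathrm{Fr}(g_0),\ldots,\mathrm{Fr}(g_{t-2})).
\]
Then $\phi$ is the Frobenius map of an $\FF_p$-structure on $\bH$, and we identify $G$ with $\bH^\phi$. Heights of weights of $\bH$ are summed over the factors.

Let $B=(\bB^t)^\phi$, let $\Lambda=\Zp[G/B]$ be the permutation module on chambers, and let $\delta\in\Lambda$ be the chamber $B$. Matrices act on row vectors, so the Hecke algebra $\HH=\operatorname{End}_G(\Lambda)$ acts on the right. It has the basis $T_w$, $w\in W$, where $\delta T_w$ is the sum of the chambers in $BwB$. The map $h\mapsto\delta h$ identifies $\HH$ with the $B$-fixed vectors of $\Lambda$.

For $I\subseteq S$ let $W_I$ and $P_I$ be the standard parabolic subgroups, and put $x_I=\sum_{w\in W_I}T_w$. As $[P_I:B]\equiv1\pmod p$, we have an idempotent $\varepsilon_I=x_I/[P_I:B]$ in $\HH$, and $\Lambda\varepsilon_I\cong\Zp[G/P_I]$. Hence a $G$-invariant integer matrix indexed by two types of flags is an element of some $\varepsilon_I\HH\varepsilon_J$, with the same nonzero $p$-elementary divisors.

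We use the Kazhdan--Lusztig basis \cite{KL,Lu} in the normalization
\[
K_w=\sum_{y\le w}P_{y,w}(q)T_y .
\]
The $P_{y,w}$ are the Kazhdan--Lusztig polynomials of $W$ for the weight function $\ell$. They have integer coefficients and constant term $1$, and $P_{w,w}=1$. So the $K_w$ form a $\Zp$-basis of $\HH$. Let $a$ be Lusztig's function on $\bW$. Its restriction to $W$ is the $a$-function of $(W,\ell)$ \cite[Chapter 16]{Lu}. Put
\[
d(w)=N-a(w).
\]
The next two lemmas record known interpretations of this number. The symbol $\rank$ always means rank in characteristic zero.

\begin{lemma}\label{rank}
We have $\rank K_w\le Cq^{d(w)}$. Moreover, $K_w$ annihilates every irreducible $\overline{\mathbb Q}_p\otimes\HH$-module whose generic degree has degree greater than $d(w)$ in $q$.
\end{lemma}
\begin{proof}
The multiplicity of an irreducible module $E$ in $\overline{\mathbb Q}_p\otimes\Lambda$ is its generic degree $D_E(q)$. We use the following facts from \cite[Chapters 14--16 and 20]{Lu}. The module $E$ occurs in the subquotient of the algebra spanned by the $K_y$ with $y$ in some two-sided cell, and then $D_E$ has degree $d(y)$. Also, a product of $K_w$ with any element involves only elements $K_z$ with $a(z)\ge a(w)$. Thus $K_w$ annihilates $E$ unless $d(y)\le d(w)$, and both statements follow.
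\end{proof}

For $\lambda\in X$, let $L(\lambda)$ be the simple module of highest weight $\lambda$ for the complex Lie algebra of the same type as $\bG$. The following formula is due to Lusztig; see \cite[\S3]{BX}.

\begin{lemma}\label{gk}
If $\mu\in X$ is strictly dominant, then $L(-w\mu-\rho)$ has Gelfand--Kirillov dimension $d(w)$. \qed
\end{lemma}

\section{General results on modules}\label{general}
For a matrix $A$ over $\Zp$, let $e_i(A)$ be the multiplicity of $p^i$ as an elementary divisor, and put $f_i(A)=e_0(A)+\cdots+e_i(A)$. The $p$-rank is $f_0(A)$.

\begin{lemma}\label{eldiv}
The number $f_i(A)$ depends only on $A$ modulo $p^{i+1}$, and
\[
f_i(A)\le\rank A,\qquad f_i(AA')\le f_i(A),\qquad |f_i(A+A')-f_i(A)|\le\rank A'.
\]
\end{lemma}
\begin{proof}
The number $f_i(A)$ is the least number of generators of the row module of $A$ modulo $p^{i+1}$. This does not increase on passing to subgroups or quotients. The row module of $AA'$ is a quotient of that of $A$, and the row module of $A+A'$ lies in the sum of those of $A$ and $A'$.
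\end{proof}

Let $\bN$ be one of the $\phi$-stable subgroups $(\bU^-)^t$ or $(\bU_w)^t$ of $\bH$. Grade the polynomial ring $\FF[\bN]$ by giving degree $|\hgt\beta|$ to the coordinate of the root $\beta$. The group law respects this grading, and composition with $\phi$ multiplies degrees by $p$. So the grading is defined over $\FF_p$, and there are homogeneous coordinates $x_1,\ldots,x_M$ on $\bN$ with $x_j\circ\phi=x_j^p$. In these coordinates $\bN^\phi=\FF_p^M$. Angle brackets denote linear span over $\FF$.

\begin{lemma}\label{lang}
Let $\bN=(\bU^-)^t$. Let $V$ be a rational $\bH$-module whose weights have heights in an interval of length $D(p-1)$, where $D$ is an integer. Then for all $v\in V$,
\[
\dim\langle\bN v\rangle\le 2^{tN+D}\dim\langle\bN^\phi v\rangle .
\]
\end{lemma}
\begin{proof}
Put $\mathcal L(u)=\phi(u)u^{-1}$. By Lang's theorem, every fibre of $\mathcal L:\bN\to\bN$ is a coset $u\bN^\phi$, of size $p^M$. Since $x_j(u)^p=x_j(\mathcal L(u)u)$, we can write $x_j(u)^p$ as a polynomial in the coordinates of $\mathcal L(u)$ and of $u$, homogeneous of total degree $\deg x_j$. Making this substitution in a monomial lowers its degree in $u$ by at least $(p-1)\deg x_j$, and raises its degree in $\mathcal L(u)$ by at most $\deg x_j$. Hence every $F\in\FF[\bN]$ has an expression
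\begin{equation}\label{expand}
F(u)=\sum_{e\in\{0,\ldots,p-1\}^M}F_e(\mathcal L(u))\,x(u)^e,\qquad \deg F_e\le\frac{\deg F}{p-1}.
\end{equation}
In particular, the $p^M$ monomials $x^e$ span the functions on each fibre, so they are linearly independent there.

The polynomials of degree at most $D$ form a space of dimension at most $\binom{M+D}{M}\le2^{tN+D}$. Choose a set $\Sigma\subseteq\bN$ of at most this size on which no nonzero such polynomial vanishes identically. Suppose that a linear form $\xi$ on $V$ kills $uv$ for all $u\in\mathcal L^{-1}(\Sigma)$. The function $F(u)=\xi(uv)$ has degree at most $D(p-1)$. Each $F_e$ in \eqref{expand} vanishes on $\Sigma$, so $F=0$. Thus $\langle\bN v\rangle$ is the sum of $|\Sigma|$ translates of $\langle\bN^\phi v\rangle$.
\end{proof}

\begin{lemma}\label{sum}
Let $\bN=(\bU_w)^t$, and let $v$ be a vector of weight $\nu$ in a rational $\bH$-module. Expand $uv$ as a polynomial in the root coordinates $z_\beta$ of $u\in\bN$, and let $v'$ be the coefficient of $\prod z_\beta^{p-1}$. Its weight is $\nu'=\nu+(p-1)\sum\beta$. Then $\sum_{u\in\bN^\phi}uv$ is the sum of $\kappa v'$, for some $\kappa\ne0$, and weight vectors of height greater than $\hgt\nu'$.
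\end{lemma}
\begin{proof}
Expand $uv$ in the coordinates $x_j$ instead. The coefficient of a monomial of degree $b$ has height $\hgt\nu+b$. A monomial sums to zero over $\FF_p^M$ unless all its exponents are at least $p-1$. So, apart from terms of greater height, the sum is $\pm1$ times the coefficient of $\prod x_j^{p-1}$.

Now consider the quotient of $\FF[\bN]$ by the $p$-th powers of the functions vanishing at $1$. Its component of top degree is one-dimensional. In either system of coordinates, the coefficient in question is given by projection onto this component. So the two coefficients agree up to a nonzero scalar.
\end{proof}

\begin{lemma}\label{highest}
Fix $\lambda\in X$, and let $d$ be the Gelfand--Kirillov dimension of $L(\lambda)$. There are $c_\lambda>0$ and $p_\lambda$ such that the following holds for $p>p_\lambda$. If $v$ is a nonzero vector of a rational $\bG$-module, with weight in $\lambda+pX$ and with $\mathfrak nv=0$, then $\dim U(\mathfrak n^-)v\ge c_\lambda p^d$.
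\end{lemma}
\begin{proof}
For $\nu\in X$, let $Z_p(\nu)$ be the $X$-graded Verma module of highest weight $\nu$ for the enveloping algebra of $\Lie\bG$. Let $L_p(\nu)$ be its unique simple graded quotient. After a shift of the grading, $U(\mathfrak n^-)v$ is a nonzero graded quotient of $Z_p(\lambda)$. So it suffices to bound $\dim L_p(\lambda)$.

Write $y\cdot\lambda=y(\lambda+\rho)-\rho$. For large $p$, generators of the centre of the rational enveloping algebra can be reduced modulo $p$, and their Harish-Chandra images still separate $\bW$-orbits. So if $\nu\in\bW\cdot\lambda$, every graded composition factor of $Z_p(\nu)$ has highest weight in $\bW\cdot\lambda+pX$. Put
\[
\Gamma=\{\nu\le\lambda:\hgt(\lambda-\nu)\le\eta p\},\qquad
\Omega=\{\nu\le\lambda:\nu\in\bW\cdot\lambda\}.
\]
For a small fixed $\eta>0$ and large $p$, we have $\Gamma\cap(\bW\cdot\lambda+pX)=\Omega$. Hence, on $\Gamma$, the characters of the $Z_p(\nu)$ with $\nu\in\Omega$ are related to those of the $L_p(\nu)$ with $\nu\in\Omega$ by a unitriangular matrix. The same is true in characteristic zero.

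This matrix is determined by the multiplicities of the weights of $\Omega$ in these simple modules. Those multiplicities are the ranks of finitely many fixed integer matrices, the Gram matrices of the contravariant forms. For large $p$ they are the same as in characteristic zero. Therefore $L_p(\lambda)$ and $L(\lambda)$ have the same character on $\Gamma$.

Apply all products of at most $b$ negative root vectors to the highest weight vector of $L(\lambda)$. For large $b$, the dimension of the span is a polynomial in $b$ of degree $d$. For $b=\lfloor\eta p/N\rfloor$ all its weights lie in $\Gamma$, and the lemma follows.
\end{proof}

\section{The $p$-elementary divisors}\label{main}

\begin{theorem}\label{thm:main}
There are $c,C>0$, depending only on the Dynkin diagram and its symmetry, with the following property. Let $q=p^t$, let $h=\sum h_wK_w\in\HH$, and let $i\ge0$ be such that $p^{i+1}$ does not divide $h$. Put $d=\max\{d(w):p^{i+1}\nmid h_w\}$. Then
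\[
c^tq^d\le f_i(h)\le Cq^d .
\]
\end{theorem}

\subsection{A highest weight vector}
For an integer $m\ge2$, let $V_1$ be the Weyl module for $\bG$ of highest weight $m(p-1)\rho$, with highest weight vector $v^+$. For $w\in W$ choose a representative $\dot w$ defined over $\mathbb Z$. Let $v_w\in V_1$ be the coefficient of $\prod z_\beta^{p-1}$ in $u\dot wv^+$, where the $z_\beta$ are the root coordinates of $u\in\bU_w$. Its weight is
\begin{equation}\label{weight}
(p-1)\bigl((m-1)w\rho+\rho\bigr)\equiv-w(m-1)\rho-\rho\pmod{pX}.
\end{equation}

\begin{lemma}\label{singular}
There is an $m\ge2$, independent of $p$, such that $\dim U(\mathfrak n^-)v_w\ge cp^{d(w)}$ for all $w\in W$ and all large $p$.
\end{lemma}
\begin{proof}
By \eqref{weight} and Lemmas~\ref{gk} and \ref{highest}, it suffices to show that $v_w\ne0$ and $\mathfrak nv_w=0$.

Say that a function $F$ on $\bG$ has type $\mu$ if $F(gb)=F(g)\mu(b)$ for $b\in\bB$. The regular functions of type $m(p-1)\rho$ are exactly the functions $g\mapsto\xi(gv^+)$ with $\xi\in V_1^*$. Work first with the split group over $\mathbb Q$. The open set $\dot w\bU^-\bB$ is the nonvanishing locus of a regular function $F_w$ of type $\rho$, which equals $1$ on $\dot w\bU^-\supseteq\bU_w\dot w$. The cell $\bU_w\dot w\bB/\bB$ is closed in the affine space $\dot w\bU^-\bB/\bB$, so $\prod z_\beta$ extends to a regular function on that space. Multiplying by $F_w^m$, for any sufficiently large $m$, gives a regular function $F$ of type $m\rho$ with $F(u\dot w)=\prod z_\beta$ on $\bU_w$. For large $p$ we can reduce $F$ modulo $p$. The linear form corresponding to $F^{p-1}$ takes the value $1$ on $v_w$, so $v_w\ne0$.

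Next, the map $\psi(u)=u\dot wv^+$ is a $\bU$-equivariant map to $V_1$ from the affine space $\bU/(\bU\cap\dot w\bU\dot w^{-1})\cong\bU_w$. The Jacobian determinant of the action of $\bU$ on this space is a nowhere vanishing polynomial on $\bU\times\bU_w$, hence is $1$. So an element $e\in\mathfrak n$ induces a vector field $\sum\xi_\beta\,\partial/\partial z_\beta$ of divergence zero, and
\[
e\,\psi=\sum_\beta\xi_\beta\frac{\partial\psi}{\partial z_\beta}=\sum_\beta\frac{\partial(\xi_\beta\psi)}{\partial z_\beta}.
\]
In a derivative with respect to $z_\beta$, no monomial has exponent $p-1$ in $z_\beta$. Taking the coefficient of $\prod z_\beta^{p-1}$ gives $ev_w=0$.
\end{proof}

\begin{lemma}\label{span}
Let $p$ be large, and let $x=\sum b_y\delta T_y$ be a nonzero vector of $\FF\otimes\Lambda$. Let $Y$ be the set of those $y$ with $b_y\ne0$ for which $\hgt(y\rho)$ is least. Then $\dim\langle Gx\rangle\ge c^tq^{d(w)}$ for some $w\in Y$.
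\end{lemma}
\begin{proof}
Take $m$ as in Lemma~\ref{singular}, and let $V=V_1^{\otimes t}$, a module for $\bH$. The character $(\rho,\ldots,\rho)$ is multiplied by $p$ under $\phi$, so its values on $B$ lie in $\FF_p^\times$. Hence $B$ fixes $(v^+)^{\otimes t}$, and there is a $G$-map $\FF\otimes\Lambda\to V$ sending $\delta$ to this vector. Let $v$ be the image of $x$.

The group $(\bU_y^t)^\phi$ acts regularly on the chambers of $ByB$. By Lemma~\ref{sum} and \eqref{weight}, the component of $v$ of least height is $\sum_{y\in Y}\kappa_yv_y^{\otimes t}$, with all $\kappa_y\ne0$. These terms have distinct weights, since $m\ge2$. Choose a total order on the weights of $\bH$ that refines height and is compatible with addition. The lowest weight component of $v$ is then a nonzero multiple of $v_w^{\otimes t}$ for some $w\in Y$.

Put $\bN=(\bU^-)^t$. If weight vectors $D_1,D_2,\ldots$ of $U(\Lie\bN)$ give independent vectors $D_jv_w^{\otimes t}$, then the $D_jv$ are independent, as their lowest components are. Therefore
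\[
\dim\langle\bN v\rangle\ge\dim U(\Lie\bN)v\ge\bigl(\dim U(\mathfrak n^-)v_w\bigr)^t\ge c^tq^{d(w)}.
\]
Lemma~\ref{lang} applies with $D=tm\hgt(2\rho)$. It gives
\[
\dim\langle Gx\rangle\ge\dim\langle\bN^\phi v\rangle\ge2^{-t(N+m\hgt(2\rho))}c^tq^{d(w)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Modulo $p^{i+1}$, the element $h$ is a combination of the $K_w$ with $d(w)\le d$. So the upper bound follows from Lemmas~\ref{rank} and \ref{eldiv}.

For the lower bound we may assume that $p$ is large. Indeed $f_i(h)\ge1$, and this suffices for $p\le p_0$ if $c\le p_0^{-N}$. Let $j\le i$ be the least valuation of an $h_w$ with $d(w)=d$. Write
\[
h=p^jh'+h'',\qquad h''=\sum_{d(w)<d}h_wK_w .
\]
Then $h'\in\HH$, and its reduction modulo $p$ is a nonzero combination of elements $K_w$ with $d(w)=d$. Apply Lemma~\ref{span} to the reduction of $\delta h'$. By \eqref{bruhat}, every element of $Y$ is the index of one of these $K_w$. Hence $f_j(p^jh')=f_0(h')\ge c^tq^d$. By Lemmas~\ref{rank} and \ref{eldiv},
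\[
f_i(h)\ge f_j(h)\ge c^tq^d-Cq^{d-1}.
\]
This is at least $(c/2)^tq^d$ once $cp\ge2C$. \qed

\subsection{Incidence of flags}
Two flags are \emph{incident} if they lie in a common chamber.

\begin{corollary}\label{flags}\hfill
\begin{enumerate}
\item[(i)] The $(0,1)$-matrix of pairs of chambers in relative position at most $w$ has $p$-rank between $c^tq^{N-a(w)}$ and $Cq^{N-a(w)}$.
\item[(ii)] The incidence matrix of the flags of any two given types has $p$-rank at least $c^t$ times its rational rank.
\end{enumerate}
\end{corollary}
\begin{proof}
The matrix in (i) is congruent to $K_w$ modulo $p$.

For (ii), the incidence map from $G/P_I$ to $G/P_J$ corresponds to a unit multiple of
\[
h=\sum_{y\in W_IW_J}T_y=\frac{x_Ix_J}{[P_{I\cap J}:B]}.
\]
Let $w_I$ be the longest element of $W_I$. The set $W_IW_J$ has a unique longest element $w$, with $\ell(w)=\ell(w_I)+\ell(w_J)-\ell(w_{I\cap J})$. In the generic Hecke algebra, $q^{-\ell(w_I)/2}x_I$ and $q^{-\ell(w_I)/2}[P_I:B]$ are fixed by the bar involution, for every $I$. Hence so is $q^{-\ell(w)/2}h$. By the characterization of the Kazhdan--Lusztig basis \cite[Theorem 5.2]{Lu}, we get $h=K_w$. Now compare Theorem~\ref{thm:main} with Lemma~\ref{rank}.
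\end{proof}

\subsection{Individual multiplicities}
The next result gives lower bounds for single multiplicities $e_i$.

\begin{theorem}\label{thm:proj}
Let $\PP$ be an indecomposable projective $\HH$-module that is annihilated by every $K_w$ with $d(w)<d$. Then $\Lambda$ has a direct summand $\PP^{\oplus M}$ with $M\ge c^tq^d$. In particular, if $p^i$ is an elementary divisor of $h\in\HH$ on $\PP$, then $e_i(h)\ge c^tq^d$.
\end{theorem}
\begin{proof}
The algebra $\HH/p\HH$ is the $0$-Hecke algebra of $W$. It is self-injective and its simple modules are one-dimensional \cite{No,Fa}. Write $\PP=\varepsilon\HH$ with $\varepsilon$ idempotent. The socle of $\PP/p\PP$ is spanned by one element $z$. We have $z=\varepsilon z$, and $\varepsilon K_w=0$ when $d(w)<d$. So $z$ involves some $K_w$ with $d(w)\ge d$. By Theorem~\ref{thm:main}, there are $g_1,\ldots,g_M\in G$, with $M\ge c^tq^d$, such that the vectors $g_j\delta z$ are independent in $\Lambda/p\Lambda$.

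Consider the $\HH$-map $\PP^{\oplus M}\to\Lambda$ given by $(z_j)\mapsto\sum g_j\delta z_j$. Modulo $p$ it is injective on the socle, hence injective. Its $\Zp$-dual is therefore surjective. The dual of $\PP$ is projective, because its reduction modulo $p$ is the dual of an injective module. So the map splits.
\end{proof}

\section{Projective lattices for subspaces}\label{subspaces}
From now on $G=\mathrm{SL}(n,q)$, and constants depend only on $n$. For $r\le s$, let $M_{r,s}$ be the inclusion matrix of $r$-spaces in $s$-spaces of $\FF_q^n$, and let $M_{s,r}$ be its transpose. For an $\HH$-module $\PP$, put $\PP_s=\PP\varepsilon_J$, where $P_J$ is the stabilizer of an $s$-space. Then $M_{r,s}$ maps $\PP_r$ to $\PP_s$. Nonzero $q$-binomial coefficients are units of $\Zp$.

For $r\le s\le u\le n-r$ we have
\begin{equation}\label{product}
M_{r,u}M_{u,s}=\sum_{l=0}^rq^{l(u-r-s+l)}\qb{n-r-s}{n-u-l}M_{r,l}M_{l,s}.
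\end{equation}
Indeed, at a pair of subspaces meeting in dimension $b$, the left side has entry $\qb{n-r-s+b}{n-u}$ and $M_{r,l}M_{l,s}$ has entry $\qb bl$. So \eqref{product} is the $q$-Vandermonde identity. Its last term is a unit multiple of $q^{r(u-s)}M_{r,s}$.

\begin{lemma}\label{lattice}
Let $1\le j\le s\le n-j$ and $0\le i\le j(s-j)$. There is an indecomposable projective $\HH$-module $\PP$ with the following properties.
\begin{enumerate}
\item[(i)] Theorem~\ref{thm:proj} applies to $\PP$ with $d=j(n-j)$.
\item[(ii)] $\PP_l=0$ for $l<j$, and $\PP_j$ has rank one.
\item[(iii)] $\PP_sM_{s,j}=q^i\PP_j$.
\item[(iv)] If $2s\le n$, then $M_{j,s}:\PP_j\to\PP_s$ is nonzero modulo $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integer $i$ is a sum of $s-j$ terms from $\{0,\ldots,j\}$. So we can choose $a_0\ge0$ and $a_1,\ldots,a_j\ge1$ with
\[
\sum_{m=0}^ja_m=s,\qquad \sum_{m=1}^jm(a_m-1)=i .
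\]
Put $n_m=a_m+1$ for $m<j$, and $n_j=a_j+n-s-j$. Let $P_I$ be the stabilizer of a flag $0=V_{-1}\subset V_0\subset\cdots\subset V_j=\FF_q^n$ with $\dim V_m/V_{m-1}=n_m$.

The simple $\HH$-modules are the characters $\chi_J$, $J\subseteq S$, over $\FF_p$ that send the generators indexed by $J$ to $0$ and the others to $-1$ \cite{No}. We have $\chi_J(\varepsilon_I)=1$ if $I\subseteq J$, and $\chi_J(\varepsilon_I)=0$ otherwise. So $\varepsilon_I\HH$ is the direct sum of the projective covers of the $\chi_J$ with $J\supseteq I$, each occurring once. By Nakayama's lemma, the cover of $\chi_J$ in this decomposition can be chosen inside the summand $\varepsilon_J\HH$. Hence
\[
\PP=\varepsilon_I\HH\Big/\sum_{J\supsetneq I}\varepsilon_J\HH
\]
is the projective cover of $\chi_I$.

(i) Since $n_m\ge2$ for $0<m<j$, the $j$ transpositions $\sigma\in S\setminus I$ commute. The idempotent $\eta=\prod_\sigma(q-T_\sigma)/(q+1)$ has $\chi_I(\eta)=1$, so $\PP$ is a summand of $\eta\HH$. In characteristic zero, $\eta\HH$ corresponds to the representation of $S_n$ induced from the sign character of $(S_2)^j$. By Pieri's rule, its constituents are labelled by partitions $\lambda$ with $\lambda_1\le n-j$. These are dominated by $(n-j,j)$. Their generic degrees therefore have degree $\sum_{l<m}\lambda_l\lambda_m\ge j(n-j)$, and Lemma~\ref{rank} gives (i).

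(ii) A subspace $R$ has \emph{type} $b=(b_0,\ldots,b_j)$ if $\dim(R\cap V_m)/(R\cap V_{m-1})=b_m$ for all $m$. Let $[b]$ be the sum of the subspaces of type $b$. The $[b]$ with $\sum b_m=l$ form a basis of $(\varepsilon_I\HH)_l$, the module of $P_I$-fixed vectors on $l$-spaces. Represent a linear form $\xi$ on this module by the polynomial $\sum\xi([b])x^b$ in $x_0,\ldots,x_j$.

Omitting $V_{m-1}$ from the flag merges the types that have the same $b_{m-1}+b_m$ and agree elsewhere. So $\xi$ kills the fixed vectors of the larger parabolic subgroup exactly when its polynomial vanishes at $x_{m-1}=x_m$. Thus the dual of the lattice $\PP_l$ consists of the homogeneous polynomials of degree $l$ that have degree at most $n_m$ in $x_m$ and are divisible by
\[
\pi=\prod_{m=1}^j(x_m-x_{m-1}).
\]
This proves (ii), and shows that $\pi$ gives an isomorphism $\PP_j\to\Zp$.

(iii) The number of subspaces of type $a$ containing a given subspace of type $b$ is
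\[
q^{\sum_{l<m}(n_l-a_l)(a_m-b_m)}\prod_m\qb{n_m-b_m}{a_m-b_m}.
\]
For our $a$, this is a unit times $q^{\sum m(a_m-b_m)}$ if $b\le a$ coordinatewise, and is zero otherwise. Among the monomials $x^b$ of $\pi$, the sum $\sum mb_m$ is greatest only for $b=(0,1,\ldots,1)$, and this $b$ satisfies $b\le a$. So $\pi([a]M_{s,j})$ is a unit times $q^i$, and $\PP_sM_{s,j}\supseteq q^i\PP_j$.

For the reverse inclusion, put $a^*=(a_0,\ldots,a_{j-1},n_j)$, a type of $(n-j)$-spaces. Replacing each exponent $b_m$ by $n_m-b_m$ identifies the duals of $\PP_j$ and $\PP_{n-j}$. The coefficient of $x_0\cdots x_{j-1}$ in $\pi$ is $\pm1$, so $[a^*]$ generates $\PP_{n-j}$. The calculation just made, applied to $a^*$, gives
\[
\PP_{n-j}M_{n-j,j}=q^{i+j(n-j-s)}\PP_j .
\]
By (ii) and the transpose of \eqref{product}, $M_{s,n-j}M_{n-j,j}$ acts on $\PP_s$ as a unit times $q^{j(n-j-s)}M_{s,j}$. Hence $\PP_sM_{s,j}\subseteq q^i\PP_j$.

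(iv) Here $n_j\ge s-j+1$, so $x_j^{s-j}\pi$ is a linear form on $\PP_s$. Let $b=(1,\ldots,1,0)$. The only monomial of $x_j^{s-j}\pi$ divisible by $x^b$ has exponent $(1,\ldots,1,s-j)$. A subspace of that type contains exactly one subspace of type $b$, namely its intersection with $V_{j-1}$. So this linear form takes the value $\pm1$ on $[b]M_{j,s}$.
\end{proof}

\section{Inclusion, $M_{r,s}$}\label{inclusion}
By duality in $\FF_q^n$, we may assume that $r+s\le n$.

\begin{theorem}\label{thm:incl}
Let $1\le r\le s\le n-r$. For each $i$ with $0\le i\le r(s-r)$, the multiplicity of $q^i$ as a $p$-elementary divisor of $M_{r,s}$ lies between $c^tq^{r(n-r)}$ and $Cq^{r(n-r)}$. In particular this holds for the $p$-rank. At most $Cq^{(r-1)(n-r+1)}$ of the $p$-elementary divisors exceed $q^{r(s-r)}$.
\end{theorem}
\begin{proof}
The matrix has $\qb nr\le Cq^{r(n-r)}$ rows, which gives the upper bound. The lower bound follows from Lemma~\ref{lattice} with $j=r$ and Theorem~\ref{thm:proj}. By \eqref{product}, $M_{r,s}M_{s,r}$ differs from a unit multiple of $q^{r(s-r)}I$ by a matrix of rank at most $\sum_{l<r}\qb nl$. Lemma~\ref{eldiv} now gives $f_{tr(s-r)}(M_{r,s})\ge\qb nr-\sum_{l<r}\qb nl$.
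\end{proof}

\section{Kneser graphs, $A$ and $L$}\label{kneser}
\subsection{Parameters}
Let $n\ge2k\ge2$. The vertices of the $q$-Kneser graph are the $k$-spaces of $\FF_q^n$, and two vertices are adjacent when they meet in $0$. For $k=2$ this is the skew lines graph of \cite{DS}. Let $A$ be the adjacency matrix and $L=q^{k^2}\qb{n-k}{k}I-A$ the Laplacian. For $0\le j\le k$ put
\[
E_j=M_{k,j}M_{j,k},\qquad \sigma_j=\binom j2,\qquad \tau_j=k^2-\binom{j+1}2 .
\]
Then $\rank E_j\le Cq^{j(n-j)}$. The intervals $[\sigma_j,\tau_j]$ are nested, and shrink to the single point $\binom k2$ at $j=k$. For real $x$ with $0\le x\le k^2-1$, let $j(x)$ be the largest $j\le k$ with $\sigma_j\le x\le\tau_j$. Thus $j(x)\ge1$.

\begin{lemma}\label{expansions}
There are units $u_0,\ldots,u_k$ of $\Zp$ such that
\[
A=\sum_{j=0}^k(-1)^jq^{\sigma_j}E_j,\qquad A^{-1}=\sum_{j=0}^ku_jq^{-\tau_j}E_j .
\]
\end{lemma}
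\begin{proof}
The first formula is the $q$-binomial theorem, applied to each entry. On the $j$-th eigenspace of the Grassmann scheme, the matrices $A$ and $E_l$ have the respective eigenvalues
\[
(-1)^jq^{k(k-j)+\sigma_j}\qb{n-k-j}{k-j}\quad\text{and}\quad q^{j(k-l)}\qb{k-j}{l-j}\qb{n-l-j}{k-l};
\]
see \cite{De}. The second is zero exactly when $l<j$, so $A^{-1}=\sum\gamma_lE_l$ for unique rational numbers $\gamma_l$.

Normalize the $p$-adic valuation so that $q$ has valuation $1$. We show by downward induction that $\gamma_j$ has valuation $-\tau_j$. On the $j$-th eigenspace, $A^{-1}$ has valuation $-\tau_j+j(k-j)$. For $l>j$, the valuation of $\gamma_lE_l$ there is larger by
\[
\tau_j-\tau_l-j(l-j)=\sum_{m=j+1}^l(m-j)>0 .
\]
So $\gamma_jE_j$ has valuation $-\tau_j+j(k-j)$ there, as required.
\end{proof}

\subsection{The multiplicities}

\begin{theorem}\label{thm:kneser}\hfill
\begin{enumerate}
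\item[(i)] Let $0\le i\le t(k^2-1)$ and $j=j(i/t)$. Then $e_i(A)\le Cq^{j(n-j)}$. If $t$ divides $i$, then also $e_i(A)\ge c^tq^{j(n-j)}$.
\item[(ii)] The only $p$-elementary divisor of $A$ exceeding $q^{k^2-1}$ is $q^{k^2}$, and it occurs once.
\item[(iii)] The nonzero $p$-elementary divisors of $L$ are those of $A$, with $q^{k^2}$ omitted.
\end{enumerate}
In particular, if $q=p$ and $1\le i\le k^2-1$, then the number of factors $\mathbb Z/p^i\mathbb Z$ in the Smith group and in the critical group lies between $cp^{j(n-j)}$ and $Cp^{j(n-j)}$, where $j=j(i)$.
\end{theorem}
\begin{proof}
Let $j<k$. By Lemma~\ref{expansions}, $A$ differs from an integral multiple of $q^{\sigma_{j+1}}$ by a matrix of rank at most $\sum_{l\le j}\qb nl$. Likewise $q^{k^2}A^{-1}$ differs from an integral multiple of $q^{k^2-\tau_{j+1}}$ by a matrix of at most that rank. By Lemma~\ref{eldiv}, at most $\sum_{l\le j}\qb nl$ elementary divisors of $A$ are smaller than $q^{\sigma_{j+1}}$, and at most that many are larger than $q^{\tau_{j+1}}$. This gives the upper bound in (i), which is trivial for $j=k$.

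Taking $j=0$ shows that at most one elementary divisor exceeds $q^{k^2-1}$. The number of vertices is prime to $p$, so the vertex module is the direct sum of the span of the all-one vector and the module $Y$ of vectors with sum zero. On the first summand $A$ is a unit times $q^{k^2}$. This proves (ii), and shows that all elementary divisors of $A$ on $Y$ divide $q^{k^2-1}$. Since $L$ kills the all-one vector and $L\equiv-A\pmod{q^{k^2}}$, we obtain (iii).

It remains to prove the lower bound. Let $x=i/t$ be an integer and $j=j(x)$. For $0\le b\le j(k-j)$, take the module $\PP$ of Lemma~\ref{lattice} with $s=k$ and with $b$ in place of $i$. On $\PP_k$ we have $E_l=0$ for $l<j$, while $E_j$ is $q^b$ times a map that is nonzero modulo $p$. By Theorem~\ref{thm:proj}, it suffices to choose $b$ so that $q^x$ is an elementary divisor of $A$ on $\PP_k$.

Case (a). $x<\sigma_{j+1}$, where we put $\sigma_{k+1}=\binom{k+1}2$. Take $b=x-\sigma_j$. This is allowed, since $b<j$, and $b=0$ if $j=k$. In the expansion of $A$ on $\PP_k$, the term in $E_j$ is exactly divisible by $q^x$ and the later terms are divisible by $q^{x+1}$. So $q^x$ is the smallest elementary divisor of $A$ on $\PP_k$.

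Case (b). $x\ge\sigma_{j+1}$. Then $j<k$, and $x>\tau_{j+1}$ by the maximality of $j$. Take $b=\tau_j-x$, so that $0\le b\le j$. In the expansion of $q^{k^2}A^{-1}$ on $\PP_k$, the term in $E_j$ is exactly divisible by $q^{k^2-x}$ and the later terms are divisible by $q^{k^2-x+1}$. So $q^x$ is the largest elementary divisor of $A$ on $\PP_k$.
\end{proof}

\end{document}
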